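\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\AB}{\mathrm{AB}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Classification and Anti-Classification for Mixed Abelian Groups]{Classification and Anti-Classification Results for Countable Mixed Abelian Groups}
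\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel complexity of isomorphism is well understood for countable abelian groups which are torsion or torsion-free. We prove three theorems on arbitrary countable abelian groups. (1) The complexity of isomorphism increases strictly with the torsion-free rank, and rank $n+1$ cannot be reduced to rank $n$ even with the help of an arbitrary Borel equivalence relation. In particular, the groups of rank one cannot be classified by pairs consisting of a torsion group and a torsion-free group of finite rank. (2) The groups of finite torsion-free rank are not Borel complete; even the universal countable Borel equivalence relation does not reduce to them. (3) For countable $T$ and $A$, respectively torsion and torsion-free, the classification over $A$ of the extensions of $T$ by $A$ has one of exactly three complexities: trivial, $E_0$, or $E_0^\omega$. The algebraic tool is an Ulm-type theorem which decides when an isomorphism of torsion-free quotients lifts.
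\end{abstract}

\maketitle

\section{Introduction}

Countable abelian groups can be coded as the points of a standard Borel space $\AB_\omega$, and their classification problems can then be compared by Borel reducibility $\leq_B$ (see \cite{FS,Gao}). Three parts of the resulting picture are known. For torsion groups, isomorphism is complete analytic but not Borel complete, by Friedman and Stanley \cite{FS}. For torsion-free groups of finite rank, its complexity increases strictly with the rank, by Hjorth \cite{Hj} and Thomas \cite{Th03} (building on \cite{AK}), and it stays strictly below the universal countable Borel equivalence relation $E_\infty$ \cite{Th06}. For torsion-free groups of infinite rank it is Borel complete, by Paolini and Shelah \cite{PS1} (see also \cite{LU}).

Our starting point is \cite{PS2}, where Paolini and Shelah regard the torsion-free isomorphism problem as settled, and go on to show that the rigid and the Hopfian torsion-free groups form complete co-analytic sets. We return to the isomorphism problem and treat the groups which the above picture leaves out, the \emph{mixed} ones. Throughout, ``rank'' means torsion-free rank.

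\begin{definition}\label{def_ext}
Let $T$ and $A$ be countable abelian groups, with $T$ torsion and $A$ torsion-free.
\begin{enumerate}[(1)]
\item An \emph{extension} of $T$ by $A$ is a pair $(G,\pi)$, where $G\in\AB_\omega$ and $\pi:G\to A$ is an epimorphism with kernel isomorphic to $T$.
\item $(G,\pi)$ and $(G',\pi')$ are \emph{isomorphic over $A$} if $\pi'u=\pi$ for some isomorphism $u:G\to G'$. We denote this equivalence relation by $E(A,T)$.
\end{enumerate}
\end{definition}

\begin{question}\label{the_question}
\begin{enumerate}[(1)]
\item Can torsion make up for missing rank? For instance, are the abelian groups of finite rank Borel complete? Does their complexity still increase with the rank?
\item How complex is the extension problem $E(A,T)$?
\end{enumerate}
\end{question}

We answer both questions, after giving some background. Baer \cite{Baer} determined when all extensions of $T$ by $A$ split. Complete invariants in rank one are due to Kaplansky and Mackey \cite{KM}, Rotman \cite{Rot} and Megibben \cite{Meg1}. Over a complete discrete valuation ring, invariants for reduced countably generated modules were found by Rotman and Yen \cite{RY} in finite rank (see also \cite{Meg2}) and by Bang \cite{Bang} in general. Recently, Melnikov \cite{Mel} and Melnikov and Ng \cite{MN} used $p$-adic scalar extension to obtain an isomorphism criterion for groups of finite rank with a named basis, which they applied to computable categoricity. All these invariants depend on a basis, and the torsion-free case shows that the cost of removing this dependence is a separate problem. We know of no earlier treatment of that problem for mixed groups of rank at least two. The complexity of the finer equivalence of extensions in which $T$ is fixed pointwise is studied in \cite{Lup}.

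\begin{notation}
We write $\cong_n$ for isomorphism on the groups in $\AB_\omega$ of rank $n$, and $\cong_\fin$ for isomorphism on those of finite rank. Their restrictions to torsion-free groups are $\cong^\tf_n$ and $\cong^\tf_\fin$.
\end{notation}

\begin{theorem}\label{th_rank}
Let $n<\omega$.
\begin{enumerate}[(1)]
\item ${\cong^\tf_{n+1}}\not\leq_B{\cong_n}$. Consequently ${\cong_0}<_B{\cong_1}<_B{\cong_2}<_B\cdots$.
\item ${\cong_{n+1}}\not\leq_B{\cong_n}\times E$, for every Borel equivalence relation $E$.
\end{enumerate}
\end{theorem}

Item (1) contains the theorems of Hjorth and Thomas. Item (2) has no torsion-free analogue, because $\cong^\tf_\fin$ is itself Borel. For the same reason it gives
\[{\cong_1}\not\leq_B{\cong_0}\times{\cong^\tf_\fin}.\]
So, already in rank one, mixed groups cannot be classified by the torsion groups and the torsion-free groups of all finite ranks taken together. Nevertheless, they are far from being Borel complete.

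\begin{theorem}\label{th_univ}
$E_\infty\not\leq_B{\cong_\fin}$. In particular, $\cong_\fin$ is not Borel complete.
\end{theorem}

Every countable abelian group is a quotient of a subgroup of any given group of infinite rank. Hence, by \ref{th_univ} and \cite{PS1}, \emph{a class of countable abelian groups closed under subgroups and homomorphic images is Borel complete if and only if it contains all countable abelian groups.}

\begin{theorem}\label{th_ext}
For $T$ and $A$ as in \ref{def_ext}, exactly one of the following holds:
\begin{enumerate}[(1)]
\item $\Ext(A,T)=0$, and $E(A,T)$ has a single class;
\item $E(A,T)$ is Borel bireducible with $E_0$;
\item $E(A,T)$ is Borel bireducible with $E_0^\omega$.
\end{enumerate}
All three cases occur, and (3) occurs only when $A$ has infinite rank.
\end{theorem}

If $A$ is rigid in the sense of \cite{PS2}, that is $\mathrm{Aut}(A)=\{\pm\mathrm{id}\}$, then $E(A,T)$ is ordinary isomorphism of groups. So, although rigid groups are hard to recognize, the mixed groups with a given torsion subgroup and a given rigid quotient are easy to classify.

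The three theorems rest on the following one. For $S\leq G$, call an embedding $f:S\to H$ an \emph{isometry} if, for every prime $p$, the map $\Z_p\otimes f$ preserves transfinite heights, computed in $\Z_p\otimes G$ and $\Z_p\otimes H$. Here $\Z_p$ is the ring of $p$-adic integers.

\begin{theorem}\label{th_lift}
Let $G,H\in\AB_\omega$ and let $\theta:\Q\otimes G\to\Q\otimes H$ be an isomorphism. Then $\theta$ is induced by an isomorphism $G\to H$ if and only if:
\begin{enumerate}[(a)]
\item $\Tor(G)\cong\Tor(H)$;
\item for every finitely generated $S\leq G$ there are $m\geq1$ and an isometry $f:mS\to H$ such that $\Q\otimes f$ is a restriction of $\theta$.
\end{enumerate}
\end{theorem}

This is a version over $\Z$ of Bang's theorem, and its finite rank case is in substance known \cite{RY,Mel,MN}. We give a full proof.

For \ref{th_rank}(1) and \ref{th_univ} we adopt Thomas's idea \cite{Th03} of applying superrigidity to a cocycle into the normalizer of a matrix algebra modulo its units. His argument also uses that a quasi-isomorphism class contains only countably many isomorphism types, and this fails in the presence of torsion. We apply quasi-equality to a ring attached to the group instead, and prove that the remaining ambiguity is governed by an amenable group (Lemma~\ref{lem_amenable} and Theorem~\ref{th_reduction}). For \ref{th_rank}(2) we build groups from trees, as is done in \cite{PS2}. We leave open the following problem (for $\AB^\lambda$ see \ref{not_groups}).

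\begin{question}
Is the restriction of $\cong_\fin$ to $\AB^\lambda$ Borel reducible to $\cong^\tf_\fin$, for each $\lambda<\omega_1$?
\end{question}

\section{Notations and preliminaries}

\subsection{Groups}

For unexplained facts on abelian groups see \cite{Fuchs,Kap}.

\begin{notation}\label{not_groups}
Let $G$ be an abelian group and $p$ a prime.
\begin{enumerate}[(1)]
\item $\Tor_p(G)$ is the $p$-component of $\Tor(G)$, and $G[p]=\{x\in G:px=0\}$.
\item $G_p=\Z_p\otimes G$ and $G_\Q=\Q\otimes G$, and similarly for homomorphisms. These functors are exact.
\item $p^0G=G$ and $p^{\alpha+1}G=p(p^\alpha G)$, with intersections at limits, and $p^\infty G=\bigcap_\alpha p^\alpha G$.
\item In a $\Z_p$-module $M$, the \emph{height} $|x|$ is the largest $\alpha\in\mathrm{Ord}\cup\{\infty\}$ with $x\in p^\alpha M$.
\item The \emph{Ulm spaces} of $M$ are $(p^\alpha M)[p]/(p^{\alpha+1}M)[p]$ for $\alpha<\infty$, and $(p^\infty M)[p]$ for $\alpha=\infty$. Their dimensions, the \emph{Ulm invariants}, depend only on $\Tor(M)$.
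\item For $\lambda<\omega_1$, $\AB^\lambda$ is the Borel set of those $G\in\AB_\omega$ such that $p^\lambda\Tor_p(G)$ is divisible for all $p$. We allow finite groups in $\AB_\omega$.
\end{enumerate}
\end{notation}

Since $\Z_p/\Z_{(p)}$ is a $\Q$-vector space, $x\mapsto1\otimes x$ induces isomorphisms $\Tor_p(G)\cong\Tor(G_p)$ and $G/pG\cong G_p/pG_p$. On $\AB^\lambda$, the Ulm invariants with index $<\lambda$ or $\infty$ form a countable family of Borel functions. By Ulm's theorem they determine $\Tor(G)$.

\begin{lemma}\label{lem_basic}
\begin{enumerate}[(1)]
\item If $b\in G$, $y\in G_p$ and $py=1\otimes b$, then $y=1\otimes c$ for some $c\in G$ with $pc=b$.
\item For $b\in G$, we have $1\otimes b\in p^\alpha G_p$ iff $b\in p^\alpha G$.
\item If $U$ is a finitely generated submodule of a $\Z_p$-module $M$, then every coset of $U$ has an element of maximal height, and $p^\alpha(M/U)=(p^\alpha M+U)/U$.
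\item If $G\in\AB^\lambda$, then $p^{\lambda+\omega}G_p=p^\infty G_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the second isomorphism above gives $c_0$ with $pc_0=b$. The first gives $t\in G[p]$ with $y-1\otimes c_0=1\otimes t$. Item (2) follows from (1) by induction on $\alpha$.

For (3), the sets $\{u\in U:x+u\in p^\alpha M\}$ form a chain, and each is empty or a coset of a submodule of $U$. As $U$ is compact and its submodules are closed, the non-empty ones have a common point. This gives the first assertion, and the second follows by induction on $\alpha$.

For (4), the torsion submodule of $p^\lambda G_p$ is divisible, so it has a torsion-free complement $N$, and $p^\omega N$ is divisible.
\end{proof}

\begin{fact}[{\cite{Kap}}]\label{fact_kap}
A torsion-free $\Z_p$-module of finite rank is the direct sum of a $\Q_p$-vector space and a free module.
\end{fact}

\subsection{Borel equivalence relations}

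$E_0$ is eventual equality on $2^\omega$, and $E_0^\omega$ is the product of countably many copies of it. Two subgroups $A,B$ spanning a finite-dimensional $\Q$-vector space are \emph{quasi-equal}, written $A\approx B$, if $mA\subseteq B$ and $mB\subseteq A$ for some $m\geq1$.

\begin{fact}\label{fact_borel}
\begin{enumerate}[(1)]
\item \cite{DJK} A countable Borel equivalence relation which is an increasing union of a sequence of smooth ones is Borel reducible to $E_0$.
\item \cite{HK} If $E\leq_BE_0^\omega$, then $E\leq_BE_0$ or $E_0^\omega\leq_BE$, and not both.
\item \cite[Section~3]{Th03} Quasi-equality is a hyperfinite Borel equivalence relation. So it has countable classes and is Borel reducible to $E_0$.
\end{enumerate}
\end{fact}

\subsection{Group actions}

\begin{convention}
$\Gamma\curvearrowright(X,\mu)$ denotes a measure-preserving Borel action of a countable group on a standard probability space. Functions on $X$ are measurable, and null sets are ignored. The action is \emph{strongly ergodic} if $\mu(B_j)(1-\mu(B_j))\to0$ whenever $\mu(\gamma B_j\triangle B_j)\to0$ for all $\gamma\in\Gamma$. A \emph{cocycle} into a countable group $\Delta$ is a map $\alpha:\Gamma\times X\to\Delta$ with $\alpha(\gamma\delta,x)=\alpha(\gamma,\delta x)\alpha(\delta,x)$. It is \emph{cohomologous} to the cocycles $b(\gamma x)\alpha(\gamma,x)b(x)^{-1}$, for $b:X\to\Delta$.
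\end{convention}

\begin{fact}\label{fact_erg}
\begin{enumerate}[(1)]
\item Ergodic actions of Kazhdan groups are strongly ergodic. For $m\geq2$, so is the action of $\SL_m(\Z)$ on the lines of $\Q_p^m$, with the $\SL_m(\Z_p)$-invariant measure. (For $m=2$ this follows from Selberg's theorem; see \cite[Chapter~4]{Lub}.)
\item \cite[Theorem~2.3]{Th03} Let $m\geq3$, let $\mathbf H$ be a linear algebraic $\Q$-group with $\dim\mathbf H<m^2-1$, and let $\Delta\leq\mathbf H(\Q)$. Every cocycle of an ergodic action of $\SL_m(\Z)$ into $\Delta$ is cohomologous to one with values in a finite subgroup of $\Delta$.
\item \cite{Popa} If $\Gamma$ is an infinite Kazhdan group, then every cocycle of the Bernoulli shift $\Gamma\curvearrowright2^\Gamma$ into a countable group is cohomologous to a homomorphism.
\item There is an infinite simple Kazhdan group (see e.g.\ \cite{CR}).
\end{enumerate}
\end{fact}

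\begin{lemma}\label{lem_bounded}
If $f:X\to\AB_\omega$ is Borel, then there is $\lambda<\omega_1$ such that $f(x)\in\AB^\lambda$ for almost all $x$.
\end{lemma}

\begin{proof}
For each prime $p$ and $i<\omega$, the Borel sets $\{x:i\in p^\alpha\Tor_p(f(x))\}$ decrease with $\alpha<\omega_1$, so their measures are eventually constant. Choose $\lambda$ from which they are constant for all $p$ and $i$.
\end{proof}

\section{The lifting problem for countable $\AB$}

\begin{hypothesis}\label{hyp_lift}
In Lemmas \ref{lem_torsion_step} and \ref{lem_rank_step}, $G,H,\theta$ satisfy \ref{th_lift}(a),(b). An \emph{approximation} is an isometry $f$ from a finitely generated subgroup of $G$ into $H$ such that $f_\Q\subseteq\theta$.
\end{hypothesis}

The first lemma is the argument of Kaplansky and Mackey \cite{KM}, followed by a descent from $\Z_p$ to $\Z$.

\begin{lemma}\label{lem_torsion_step}
If $f:S\to H$ is an approximation, $x\in G\setminus S$ and $px\in S$, then $f$ extends to an approximation with domain $S+\Z x$.
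\end{lemma}

\begin{proof}
Let $M=G_p$, $M'=H_p$, $U=S_p$ and $U'=f_p(U)$. Then $1\otimes x\notin U$. Choose $z\in1\otimes x+U$ of maximal height $\alpha$, so that:
\begin{enumerate}[$(*_1)$]
\item[$(*_1)$] $|rz+u|=\min(\alpha,|u|)$ for all $r\in\Z_p^\times$ and $u\in U$.
\end{enumerate}
Let $N=p^{\alpha+1}M$ if $\alpha<\infty$, and $N=0$ otherwise. Define $N'\leq M'$ likewise. Thus $z\notin U+N$. We claim:
\begin{enumerate}[$(*_1)$]
\item[$(*_2)$] there is $z'\in p^\alpha M'\setminus(U'+N')$ with $pz'=f_p(pz)$.
\end{enumerate}
As $f_p$ preserves heights, some $z'\in p^\alpha M'$ satisfies the equation. Suppose $z'=f_p(u)+w'$ with $u\in U$ and $w'\in N'$. Then $|u|\geq\alpha$ and $f_p(p(z-u))\in pN'$, so $p(z-u)=pw$ for some $w\in N$. The element $z-u-w$ lies in $(p^\alpha M)[p]$ but not in $U+N$. Hence
\[I=\big((p^\alpha M)[p]\cap(U+N)\big)/N[p]\]
is a proper subspace of the $\alpha$-th Ulm space of $M$. There is an isomorphism
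\[\{v\in U\cap p^\alpha M:pv\in pN\}/(U\cap N)\longrightarrow I\]
sending $v$ to $v-v_0$, where $v_0\in N$ and $pv_0=pv$. The left side is finite, and $f_p$ identifies it with its counterpart for $U'$. By (a), the counterpart of $I$ in $M'$ is therefore also proper. So there is $t\in(p^\alpha M')[p]\setminus(U'+N')$, and $z'+t$ is as required in $(*_2)$.

Extend $f_p$ to an embedding $g:U+\Z_pz\to M'$ by $g(z)=z'$. It preserves heights, because $(*_1)$ holds for $z'$ and $U'$ as well. By \ref{lem_basic}(1) there is $c\in H$ with $pc=f(px)$ and $1\otimes c=g(1\otimes x)\notin U'$. So $x\mapsto c$ extends $f$ to an embedding of $S+\Z x$. This embedding induces $g$ at $p$, it induces $f_q$ at every prime $q\neq p$, and it induces $f_\Q$ over $\Q$. Hence it is an approximation.
\end{proof}

\begin{lemma}\label{lem_rank_step}
If $f:S\to H$ is an approximation and $x\in G$ has infinite order modulo $S$, then $f$ extends to an approximation with domain $S\oplus\Z dx$, for some $d\geq1$.
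\end{lemma}

\begin{proof}
By (b) there is an approximation $f'$ with domain $m(S\oplus\Z x)$. On $mS$ the map $f-f'$ has finite image. So, replacing $m$ by a multiple, we may assume that $f$ and $f'$ agree there. They then have a common extension $g$ to $S\oplus\Z mx$, which is injective and satisfies $g_\Q\subseteq\theta$.

Fix $p$. On $U=(S\oplus\Z mx)_p$ consider the functions $h(u)=|u|$ and $h'(u)=|g_p(u)|$. They agree on $S_p$ and on $mU$. If $p\nmid m$ they therefore agree everywhere. For the finitely many other primes it suffices to prove the following, since we can then take for $d$ a large power of $m$:
\begin{enumerate}[$(*_1)$]
\item[$(*)$] $h$ and $h'$ agree on $S_p+p^kU$, for some $k$.
\end{enumerate}
Otherwise choose $v_k\in S_p+p^kU$ with $h(v_k)\neq h'(v_k)$. After passing to a subsequence and possibly exchanging $h$ and $h'$, we may assume that $\beta_k:=h(v_k)>h'(v_k)$, that $(\beta_k)$ is non-decreasing, and that $(v_k)$ converges to some $v$. Then $v\in S_p$. Each set $\{u:h(u)\geq\beta_k\}$ is a submodule, hence closed, so $h'(v)=h(v)\geq\beta_k$ for all $k$. For large $k$ we have $v_k-v\in mU$, and so $h'(v_k-v)=h(v_k-v)\geq\beta_k$. Hence $h'(v_k)\geq\beta_k$, a contradiction.
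\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_lift}]
The conditions are clearly necessary. Assume that they hold. Then they also hold for $H,G,\theta^{-1}$. Indeed, given a finitely generated $S'\leq H$, condition (b) gives an approximation whose range has rational span $S'_\Q$, and this range contains $m'S'$ for some $m'\geq1$. By \ref{lem_rank_step} and repeated use of \ref{lem_torsion_step}, any element of $G$ can be added to the domain of an approximation. By symmetry, any element of $H$ can be added to its range. A back-and-forth construction starting from the zero map gives the isomorphism.
\end{proof}

\begin{corollary}\label{cor_lift}
\begin{enumerate}[(1)]
\item Let $G,H\in\AB_\omega$ have isomorphic torsion subgroups. If $u:G\to H$ and $v:H\to G$ are homomorphisms with $v_\Q=u_\Q^{-1}$, then $u_\Q$ is induced by an isomorphism.
\item (Cf.\ \cite{Baer}.) For $T,A$ as in \ref{def_ext}, if $\Ext(P,T)=0$ for every pure $P\leq A$ of finite rank, then $\Ext(A,T)=0$.
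\end{enumerate}
\end{corollary}

\begin{proof}
In (1), if $S$ is finitely generated then $vu$ is the identity on some $mS$. Homomorphisms do not decrease heights, so $u\restriction mS$ is an isometry.

In (2), let $(G,\pi)$ be an extension. Each $\pi^{-1}(P)$ is isomorphic over $P$ to $T\oplus P$. Heights do not change on passing to a subgroup with torsion-free quotient, so these isomorphisms are isometries into $T\oplus A$. Hence $G$ is isomorphic over $A$ to $T\oplus A$.
\end{proof}

\section{The extension problem for countable $\AB$}

\begin{definition}\label{def_marked}
Let $V$ be a countable $\Q$-vector space. A \emph{$V$-marked group} is a pair $\xi=(G,\varphi)$, where $G\in\AB_\omega$ and $\varphi:G\to V$ is a homomorphism inducing an isomorphism $G_\Q\to V$. We write $(G,\varphi)\simeq(H,\psi)$ if $\psi u=\varphi$ for some isomorphism $u:G\to H$.
\end{definition}

\begin{definition}\label{def_germ}
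Fix $\lambda<\omega_1$ and $n<\omega$.
\begin{enumerate}[(1)]
\item $Y_n$ is the set of families $L=(L_{p,\alpha}:p\text{ prime},\ \alpha\leq\lambda+\omega)$ of submodules of $\Z_p^n$ which are decreasing and continuous in $\alpha$, with $L_{p,0}=\Z_p^n$. It is a Borel subset of a countable product of spaces of compact sets.
\item For $m\geq1$, define $m^*L$ by $(m^*L)_{p,\alpha}=\{\bar r\in\Z_p^n:m\bar r\in L_{p,\alpha}\}$.
\item For $d,d'\geq1$, let $(d,L)\mathrel{F_n}(d',L')$ iff $(m!/d)^*L=(m!/d')^*L'$ for all large $m$.
\item For $G\in\AB^\lambda$ and $\bar a\in G^n$, define $L(G,\bar a)\in Y_n$ by
\[L(G,\bar a)_{p,\alpha}=\Big\{\bar r\in\Z_p^n:\sum_{i<n}r_i\otimes a_i\in p^\alpha G_p\Big\}.\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_germ}
The map $(G,\bar a)\mapsto L(G,\bar a)$ is Borel, and $F_n\leq_BE_0$.
\end{lemma}

\begin{proof}
Let $\bar r\in\Z^n$ and $S=p^k\langle\bar a\rangle$. By \ref{lem_basic}(2),(3), the set $L(G,\bar a)_{p,\alpha}$ meets $\bar r+p^k\Z_p^n$ iff $\sum r_ia_i+S\in p^\alpha(G/S)$. This is a Borel condition, which proves the first assertion.

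For each $m$, consider the smooth relation which identifies $(d,L)$ and $(d',L')$ when they are equal, or when $d,d'$ divide $m!$ and $(m!/d)^*L=(m!/d')^*L'$. These relations increase to $F_n$. By \ref{fact_borel}(1), it remains to see that each map $L\mapsto m^*L$ is countable-to-one.

The family $m^*L$ determines the modules $N_{p,\alpha}=L_{p,\alpha}\cap m\Z_p^n$, so only the primes $p\mid m$ matter. Fix one. The chain $(L_{p,\alpha}+m\Z_p^n)_\alpha$ takes finitely many values. By continuity and compactness, each of them is taken at a last index $\beta$. If $\alpha$ gives the same value as $\beta$, then $L_{p,\alpha}=L_{p,\beta}+N_{p,\alpha}$. Finally, $N_{p,\beta}\subseteq L_{p,\beta}\subseteq m^{-1}N_{p,\beta}$, which leaves finitely many possibilities for $L_{p,\beta}$. So $L$ is determined by $m^*L$ together with finitely many choices from countable sets.
\end{proof}

\begin{theorem}\label{th_marked}
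For $\lambda<\omega_1$, the relation $\simeq$ on the $V$-marked groups from $\AB^\lambda$ is Borel reducible to $E_0^\omega$. If $\dim V<\infty$, it is Borel reducible to $E_0$.
\end{theorem}

\begin{proof}
Fix a basis $v_0,v_1,\dots$ of $V$. Given $\xi=(G,\varphi)$ and a finite $n\leq\dim V$, let $(d,\bar a)$ be the first pair with $d\geq1$ and $\varphi(a_i)=dv_i$ for all $i<n$. Put $\iota_n(\xi)=(d,L(G,\bar a))$. Let $\eta=(H,\psi)$ give rise to $(d',\bar b)$ in the same way. We claim:
\begin{enumerate}[$(*_1)$]
\item[$(*)$] $\xi\simeq\eta$ iff $\Tor(G)\cong\Tor(H)$ and $\iota_n(\xi)\mathrel{F_n}\iota_n(\eta)$ for all $n$.
\end{enumerate}
Note that $L(G,m\bar a)=m^*L(G,\bar a)$. An isomorphism witnessing $\xi\simeq\eta$ sends $d'\bar a$ to $d\bar b$ modulo torsion. So it sends $(m!/d)\bar a$ to $(m!/d')\bar b$ for large $m$, which gives one direction.

Conversely, if $\iota_n(\xi)\mathrel{F_n}\iota_n(\eta)$, then by \ref{lem_basic}(4) the assignment $(m!/d)\bar a\mapsto(m!/d')\bar b$ defines an isometry for large $m$. Every finitely generated subgroup of $G$ has a multiple $kS$, $k\geq 1$, contained in the domain of one of these isometries. So \ref{th_lift} applies to the isomorphism $G_\Q\to H_\Q$ given by the markings. This proves $(*)$.

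If $V$ is finite-dimensional, only $n=\dim V$ is needed. Since $\Tor(G)\cong\Tor(H)$ is a smooth relation on $\AB^\lambda$, the theorem follows from \ref{lem_germ}.
\end{proof}

\begin{lemma}\label{lem_lower}
If $\Ext(A,T)\neq0$, then $E_0\leq_BE(A,T)$.
\end{lemma}

\begin{proof}
By \ref{cor_lift}(2) there is a pure $P\leq A$ of finite rank with $\Ext(P,T)\neq0$. Let $F\leq P$ be free with $P/F$ torsion. One of the following cases holds.

\smallskip\noindent
\underline{Case 1}. There are infinitely many $p$ with $\Tor_p(P/F)\neq0$ and $pT\neq T$.

\noindent
\underline{Case 2}. For some $p$, $\Tor_p(P/F)$ is infinite and the reduced part of $\Tor_p(T)$ is unbounded.

\smallskip\noindent
Otherwise, after a finite enlargement of $F$, we can write $T=T'\oplus T''$, where $T'$ is bounded and $T''$ is $p$-divisible whenever $\Tor_p(P/F)\neq0$. Then $\Ext(P,T')=0$, and $\Ext(P,T'')$ is a quotient of $\Ext(P/F,T'')=0$, a contradiction.

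If $w\in P$ has order $p^h>1$ modulo $F$, then $p^hw\in F\setminus pF$. So, by the pigeonhole principle, we can find a coordinate functional $\tau:F\to\Z$, elements $b_k\in F$, and a decomposition $T=T_0\oplus\bigoplus_{k<\omega}C_k$ with $C_k=\Z_{(p_k)}/p_k^{n_k}\Z_{(p_k)}\neq0$, such that $p_k\nmid\tau(b_k)$ and:
\begin{itemize}
\item in Case 1, the $p_k$ are distinct and $b_k\in p_kA$; we put $s_k=0$;
\item in Case 2, $p_k=p$, $n_{k+1}\geq3n_k$ and $b_k\in p^{n_k}A$; we put $s_0=0$ and $s_{k+1}=n_k$.
\end{itemize}
In Case 2 we use that an unbounded countable reduced $p$-group has an unbounded direct summand which is a direct sum of cyclic groups, by the theorems of Ulm and Zippin.

Extend $\tau$ to a homomorphism $A\to\Q$. For each $a\in A$ we have $p_k^{s_k}\tau(a)\in\Z_{(p_k)}$ for almost all $k$. For $x\in2^\omega$ let
\[G(x)=\Big\{(a,c)\in A\times\prod_kC_k:c_k=x(k)p_k^{s_k}\tau(a)\text{ for almost all }k\Big\}.\]
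This is a pure subgroup of $A\times\prod_kC_k$. The group $G(x)\oplus T_0$ is an extension of $T$ by $A$, and it can be coded as a Borel function of $x$. If $x\mathrel{E_0}y$, then $G(x)=G(y)$.

Conversely, suppose that the extensions given by $x$ and $y$ are isomorphic over $A$ while, say, $x(k)=1$ and $y(k)=0$ for infinitely many $k$. Then there is a homomorphism $u:G(y)\to G(x)$ over $A$. Let $\sigma_x:F\to G(x)$ be the section for which the displayed equation holds for all $k$, and define $\sigma_y$ likewise. There is $m\geq1$ with $u\sigma_y=\sigma_x$ on $mF$. Take a large $k$ with $x(k)=1$ and $y(k)=0$.

In Case 1, let $b=mb_k$ and $q=p_k$. In Case 2, let $b=mp^{n_{k-1}}b_k$ and $q=p^{n_k}$. In both cases $b\in qA$ and every coordinate of $\sigma_y(b)$ is divisible by $q$, so $\sigma_y(b)\in qG(y)$ by purity. But the $k$-th coordinate of $\sigma_x(b)$ is $m\tau(b_k)$ in Case 1 and $mp^{2n_{k-1}}\tau(b_k)$ in Case 2, and it is not in $qC_k$. This contradicts $u\sigma_y(b)=\sigma_x(b)$.
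\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ext}]
The extensions of $T$ by $A$ form a Borel set of $A_\Q$-marked groups from a single $\AB^\lambda$, and $E(A,T)$ is the restriction of $\simeq$ to this set. So the trichotomy and the assertion on finite rank follow from \ref{th_marked}, \ref{lem_lower} and \ref{fact_borel}(2).

For the examples let $T=\bigoplus_p\Z/p\Z$. Then $A=\Z$ gives (1) and $A=\Q$ gives (2). For $A=\Q^{(\omega)}$, partition the primes into infinite sets $\Pi_i$, for $i<\omega$. Let $G^i(x)$ be the rank one group of Case 1 above, with quotient $\Q$ and primes from $\Pi_i$. An isomorphism over $A$ restricts to the preimage of each coordinate. So $(x_i)_i\mapsto\bigoplus_iG^i(x_i)$ reduces $E_0^\omega$ to $E(A,T)$.
\end{proof}

\section{The isomorphism problem for countable $\AB$ of finite rank}

\begin{notation}
In this section marked groups are $\Q^n$-marked, with $n\geq1$. Let $\xi=(G,\varphi)$ be one.
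\begin{enumerate}[(1)]
\item For $g\in\GL_n(\Q)$, let $g\xi=(G,g\varphi)$. This action preserves $\simeq$.
\item $R(\xi)$ is the ring of those $g\in M_n(\Q)$ with $g\varphi=\varphi u$ for some $u\in\mathrm{End}(G)$.
\item $K(\xi)$ is the $\Q$-algebra spanned by $R(\xi)$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem_stab}
\begin{enumerate}[(1)]
\item The groups underlying $\xi$ and $\eta$ are isomorphic iff $\eta\simeq g\xi$ for some $g\in\GL_n(\Q)$. In this case $R(\eta)=gR(\xi)g^{-1}$.
\item $g\xi\simeq\xi$ iff $g\in R(\xi)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definitions, and (2) follows from \ref{cor_lift}(1).
\end{proof}

\begin{lemma}\label{lem_amenable}
Let $K$ be a finite-dimensional $\Q$-algebra and $R$ a unital subring which spans it. Let $N=\{k\in K^\times:kRk^{-1}=R\}$. Then $N/R^\times$ is amenable.
\end{lemma}

\begin{proof}
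Fix $p$. The largest $\Q_p$-subspace $D$ of $R_p$ is an ideal of $R_p$, hence of $K_p$. By \ref{fact_kap}, $O=R_p/D$ is a compact open subring of the finite-dimensional $\Q_p$-algebra $B=K_p/D$. Let $N'$ be the normalizer of $O$ in $B^\times$, and put $W(p)=N'/O^\times$. We claim:
\begin{enumerate}[$(*_1)$]
\item[$(*)$] $W(p)$ is virtually abelian.
\end{enumerate}
Let $\Ad:B^\times\to\GL(B)$ be the action by conjugation. This is a morphism of algebraic groups over $\Q_p$, so its image is locally closed \cite[Theorem~3.1.3]{Zim}. Being a subgroup, the image is closed, and so $\Ad$ is open onto it. Now $\Ad(N')$ is the intersection of this image with the stabilizer of the lattice $O$, so it is compact. Its subgroup $\Ad(O^\times)$ is open, hence of finite index. As $\ker(\Ad)$ is central in $B^\times$, $(*)$ follows.

Consider the natural homomorphism $N\to\prod_pW(p)$. Given $k\in N$, choose $m\geq1$ with $mk,mk^{-1}\in R$. Then $k\in R_p^\times$ for all $p\nmid m$, so the image lies in the direct sum of the $W(p)$, which is amenable. If $k$ is in the kernel, then $k,k^{-1}\in R_p$ for all $p$. Since the torsion group $K/R$ embeds in $\prod_pK_p/R_p$, this means that $k\in R^\times$. So the kernel is $R^\times$.
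\end{proof}

The next lemma expresses the familiar incompatibility between amenability and strong ergodicity. The random ordering in its proof is the device of min-wise hashing \cite{Bro}.

\begin{lemma}\label{lem_average}
Let $\Gamma\curvearrowright(X,\mu)$ be strongly ergodic and let $W$ be a countable amenable group. Suppose that $\alpha:\Gamma\times X\to W$ and $\Psi:X\times W\to2^\omega$ satisfy
\[\Psi(\gamma x,w)\mathrel{E_0}\Psi(x,w\alpha(\gamma,x)).\]
Then some $\Psi(\cdot,w)$ is constant on a set of positive measure.
\end{lemma}

\begin{proof}
Suppose that all these functions have null fibres. Let $\Psi_m$ be $\Psi$ with its first $m$ digits replaced by $0$. Then each $\Psi_m(\cdot,w)$ also has null fibres.

Fix a finite $\Gamma_0\subseteq\Gamma$ and $\varepsilon>0$. Choose successively a finite non-empty $\Phi\subseteq W$ (a F\o lner set), then $m$, then $\ell$, such that the following hold for all $\gamma\in\Gamma_0$ and all $x$ in a set $X_0$ of measure $>1-\varepsilon$:
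\begin{enumerate}[(a)]
\item $|\Phi\alpha(\gamma,x)\triangle\Phi|\leq\varepsilon|\Phi|$;
\item $\Psi_m(\gamma x,w)=\Psi_m(x,w\alpha(\gamma,x))$ for $w\in\Phi$;
\item distinct members of $\{\Psi_m(x,w),\Psi_m(\gamma x,w):w\in\Phi\}$ differ below $\ell$.
\end{enumerate}
Let
\[D(x)=\big\{(y,i)\in2^\omega\times\omega:i<|\{w\in\Phi:\Psi_m(x,w)=y\}|\big\}.\]
Then $|D(x)|=|\Phi|$. By (a) and (b), $|D(\gamma x)\triangle D(x)|\leq\varepsilon|\Phi|$ for $x\in X_0$ and $\gamma\in\Gamma_0$.

Order the finite set $2^\ell\times\{0,\dots,|\Phi|-1\}$ uniformly at random. Let $s(x)$ be the element $(y,i)$ of $D(x)$ for which $(y\restriction\ell,i)$ is least, with ties broken lexicographically. For $x\in X_0$ and $\gamma\in\Gamma_0$, the least element of $D(x)\cup D(\gamma x)$ is uniformly distributed, by (c). If it lies in both sets, then $s(\gamma x)=s(x)$. Averaging, we find an order for which
\[\sum_{\gamma\in\Gamma_0}\mu\{x:s(\gamma x)\neq s(x)\}\leq2\varepsilon|\Gamma_0|.\]
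The function $s$ has null fibres, so some Borel set has a preimage $B$ of measure $1/2$. Then $\mu(\gamma B\triangle B)\leq2\varepsilon|\Gamma_0|$ for $\gamma\in\Gamma_0$. As $\Gamma_0$ and $\varepsilon$ were arbitrary, this contradicts strong ergodicity.
\end{proof}

\begin{theorem}\label{th_reduction}
Let $\Gamma\curvearrowright(X,\mu)$ be strongly ergodic, and let $f$ be a Borel map from $X$ to the groups of rank $n\geq1$ such that $f(\gamma x)\cong f(x)$. Then there are a linear algebraic $\Q$-group $\mathbf H$ with $\dim\mathbf H<n^2$, a subgroup $\Delta\leq\mathbf H(\Q)$ (trivial if $n=1$), and a cocycle $\alpha:\Gamma\times X\to\Delta$ with the following property. If $\alpha$ is cohomologous to a cocycle with values in an amenable subgroup of $\Delta$, then almost all the groups $f(x)$ are isomorphic.
\end{theorem}

\begin{proof}
By \ref{lem_bounded} we may assume that $f(x)\in\AB^\lambda$. Choose markings $\xi(x)$ of $f(x)$ in a Borel way. We shall change them several times, replacing $\xi(x)$ by $b(x)\xi(x)$ for some $b:X\to\GL_n(\Q)$. Write $R(x)=R(\xi(x))$. This is a measurable function, since the condition $g\in R(\xi)$ is analytic.

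The algebra $M_n(\Q)$ has only countably many subalgebras. By ergodicity and \ref{lem_stab}(1), the conjugacy class of $K(\xi(x))$ is constant. So we may assume:
\begin{enumerate}[$(*_1)$]
\item[$(*_1)$] $K(\xi(x))=K$ for all $x$.
\end{enumerate}
Choose $g(\gamma,x)$ measurably with $\xi(\gamma x)\simeq g(\gamma,x)\xi(x)$. It lies in the normalizer $N(K)$ of $K$ in $\GL_n(\Q)$, and by \ref{lem_stab}(2) its coset modulo $K^\times$ is uniquely determined. Hence
\[\alpha(\gamma,x)=g(\gamma,x)K^\times\]
is a cocycle into $\Delta=N(K)/K^\times$. The groups $K^\times$ and $N(K)$ are the groups of rational points of $\Q$-subgroups $\mathbf K\trianglelefteq\mathbf N$ of $\GL_n$, namely the unit group and the normalizer of $K\otimes\overline{\Q}$. As $\mathbf K$ contains the scalars, we can take $\mathbf H=\mathbf N/\mathbf K$.

Suppose now that $\alpha$ is cohomologous to a cocycle into an amenable subgroup $W=\Lambda/K^\times$. Changing the markings by elements of $N(K)$, we may assume:
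\begin{enumerate}[$(*_1)$]
\item[$(*_2)$] $g(\gamma,x)\in\Lambda$ for all $\gamma$ and $x$.
\end{enumerate}
Next we show that, keeping $(*_1)$ and $(*_2)$, we may assume:
\begin{enumerate}[$(*_1)$]
\item[$(*_3)$] $R(x)=R$ does not depend on $x$.
\end{enumerate}
For $k\in K^\times$ we have $kR(x)k^{-1}\approx R(x)$, because both $k$ and $k^{-1}$ have non-zero integer multiples in $R(x)$. Choose representatives $\tilde w\in\Lambda$ for $w\in W$. By \ref{fact_borel}(3) there is a Borel reduction $\rho$ from quasi-equality on the spanning subgroups of $K$ to $E_0$. Put
\[\Psi(x,w)=\rho(\tilde wR(x)\tilde w^{-1}).\]
Write $g=g(\gamma,x)$ and $v=w\alpha(\gamma,x)$. Then $\tilde wg=\tilde vk$ for some $k\in K^\times$, so
\[\tilde wR(\gamma x)\tilde w^{-1}=\tilde vkR(x)k^{-1}\tilde v^{-1}\approx\tilde vR(x)\tilde v^{-1}.\]
Thus \ref{lem_average} applies. Since quasi-equality classes are countable, $R(x)$ has a constant value $R$ on a set of positive measure. By ergodicity, for almost every $x$ there is a first $\gamma$ with $R(\gamma x)=R$. Replacing $\xi(x)$ by $g(\gamma,x)\xi(x)$ gives $(*_3)$.

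Now $g(\gamma,x)$ lies in the normalizer $\Lambda'$ of $R$ in $\Lambda$, and:
\begin{enumerate}[$(*_1)$]
\item[$(*_4)$] $W'=\Lambda'/R^\times$ is amenable.
\end{enumerate}
Indeed, its normal subgroup $(\Lambda'\cap K^\times)/R^\times$ is amenable by \ref{lem_amenable}, and the quotient embeds in $W$.

Let $\alpha'(\gamma,x)=g(\gamma,x)R^\times$, and choose representatives $\tilde w\in\Lambda'$ for $w\in W'$. By \ref{th_marked} there is a Borel reduction $\kappa$ from $\simeq$, on the marked groups from $\AB^\lambda$, to $E_0$. Put $\Psi'(x,w)=\kappa(\tilde w\xi(x))$. If $v=w\alpha'(\gamma,x)$, then $\tilde wg(\gamma,x)=\tilde vr$ for some $r\in R^\times$. So \ref{lem_stab}(2) gives
\[\tilde w\xi(\gamma x)\simeq\tilde vr\xi(x)\simeq\tilde v\xi(x).\]
By $(*_4)$ we can apply \ref{lem_average} again. Hence the isomorphism type of $f(x)$ is constant on a set of positive measure and, by ergodicity, almost everywhere.
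\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rank}(1)]
The map $G\mapsto G\oplus\Q$ reduces $\cong_n$ to $\cong_{n+1}$, as one sees by comparing divisible and reduced parts. So it suffices to show that ${\cong^\tf_{n+1}}\not\leq_B{\cong_n}$.

Let $n=0$. Sending $x\in2^\omega$ to the subgroup of $\Q$ generated by $1$ and the $1/p_k$ with $x(k)=1$, where $p_k$ is the $k$-th prime, reduces $E_0$ to $\cong^\tf_1$. On the other hand $E_0\not\leq_B{\cong_0}$, by \ref{lem_bounded}, Ulm's theorem and the zero-one law.

Let $n\geq1$. Let $\Gamma=\SL_{n+1}(\Z)$ act on the space $X$ of lines in $\Q_p^{n+1}$, and put
\[A(x)=\Z[1/p]^{n+1}\cap(x+\Z_p^{n+1}).\]
This group has rank $n+1$, and $A(\gamma x)=\gamma A(x)$. Its closure is $x+\Z_p^{n+1}$, whose largest subspace is $x$, so $x\mapsto A(x)$ is injective. Isomorphisms between these groups are given by rational matrices. Hence each isomorphism type occurs for only countably many $x$.

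Composing with a reduction to $\cong_n$, we would get a map $f$ as in \ref{th_reduction} for which every isomorphism type has null preimage. But the cocycle $\alpha$ is trivial if $n=1$, and by \ref{fact_erg}(2) it is cohomologous to a cocycle into a finite group if $n\geq2$. This contradicts \ref{th_reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_univ}]
Let $\Gamma$ be an infinite simple Kazhdan group. If $E_\infty\leq_B{\cong_\fin}$, then there is a Borel reduction $f$ from the orbit relation of $\Gamma\curvearrowright2^\Gamma$ to $\cong_\fin$. By ergodicity, the rank of $f(x)$ is almost everywhere some $n$. Adding a summand $\Q$, we may assume $n\geq1$.

By \ref{fact_erg}(3), the cocycle of \ref{th_reduction} is cohomologous to a homomorphism $\Gamma\to\Delta$. This homomorphism is trivial, since $\Gamma$ is finitely generated, infinite and simple, while finitely generated linear groups are residually finite. So almost all $f(x)$ are isomorphic. This is impossible, as orbits are null.
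\end{proof}

\section{The isomorphism problem modulo Borel invariants}

In this section a tree is a non-empty subset of $\omega^{<\omega}$ closed under initial segments, and $A$ is a torsion-free group of rank $n\geq1$. The groups $M[\cT]$ below are variants of those used by Nunke \cite{Nun}. They serve to place $A$ so deep inside a mixed group that a given Borel invariant cannot detect it.

\begin{definition}
Let $\cT$ be a tree.
\begin{enumerate}[(1)]
\item $M=M[\cT]$ is the abelian group with generators $e$ and $x_{p,s}$, for $p$ prime and $s\in\cT$, subject to the relations $x_{p,\emptyset}=e$ and $px_{p,s^\frown i}=x_{p,s}$.
\item $G[A,\cT]=(A\otimes M)\oplus\Tor(M)^{(\omega)}$.
\end{enumerate}
\end{definition}

The homomorphism $x_{p,s}\mapsto p^{-\mathrm{lg}(s)}$ into $\Q$ shows that $e$ has infinite order, and $M/\Z e$ is torsion. So $G[A,\cT]$ has rank $n$, and it contains $A\otimes e\cong A$ with torsion quotient. It can be coded as a Borel function of $(A,\cT)$.

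\begin{lemma}\label{lem_hide}
\begin{enumerate}[(1)]
\item If $\cT$ is well-founded, then $G[A,\cT]\cong G[A',\cT]$ iff $A\cong A'$.
\item If $\cT$ is ill-founded, then the isomorphism type of $G[A,\cT]$ does not depend on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=G[A,\cT]$. For each $p$, by \ref{fact_kap}, $A_p\cong\Z_p^r\oplus\Q_p^{n-r}$ for some $r=r(p)$.

For (1), let $\lambda$ be the rank of the root of $\cT$. We claim:
\begin{enumerate}[$(*_1)$]
\item[$(*)$] $p^\lambda M_p=\Z_pe$.
\end{enumerate}
By induction, the height of $x_{p,s}$ in $M_p$ is at least the rank of $s$. This gives $\supseteq$. In the $p$-group $C=M_p/\Z_pe$, each element has a unique expression $\sum_{s\neq\emptyset}c_sx_{p,s}$ with $0\leq c_s<p$. It follows by induction on $\alpha$ that $p^\alpha C$ consists of the elements supported on nodes of rank $\geq\alpha$. So $p^\lambda C=0$, which gives $\subseteq$.

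By $(*)$ we have $p^\lambda\Tor(M_p)=0$. Also $(A\otimes M)_p=A_p\otimes_{\Z_p}M_p\cong M_p^r\oplus(\Q_pe)^{n-r}$. Hence $p^\lambda G_p=(A\otimes e)_p$ for every $p$. As $G/(A\otimes e)$ is torsion, \ref{lem_basic}(2) gives
\[\bigcap_pp^\lambda G=A\otimes e,\]
and (1) follows.

For (2), the generators along an infinite branch give, for each $p$, a homomorphism $\Z[1/p]\to M$ sending $1$ to $e$. These combine to an embedding $\Q\to M$, so $M\cong\Q\oplus\Tor(M)$. Since $A\otimes\Tor_p(M)\cong\Tor_p(M)^{r(p)}$, we get $G\cong\Q^n\oplus\Tor(M)^{(\omega)}$.
\end{proof}

\begin{theorem}\label{th_hide}
Let $E$ be a Borel equivalence relation, and let $f$ be a Borel map on the groups of rank $n\geq1$ which sends isomorphic groups to $E$-equivalent points. Then there is a Borel reduction of $\cong^\tf_n$ to $\cong_n$ whose range is mapped by $f$ into a single $E$-class.
\end{theorem}

\begin{proof}
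Consider the set of trees $\cT$ for which there are $A,A'$ such that $f(G[A,\cT])$ and $f(G[A',\cT])$ are not $E$-equivalent. This set is analytic, and by \ref{lem_hide}(2) it consists of well-founded trees. The set of all well-founded trees is not analytic, so some well-founded $\cT$ lies outside it. By \ref{lem_hide}(1), the map $A\mapsto G[A,\cT]$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rank}(2)]
Suppose that $(f_1,f_2)$ reduces $\cong_{n+1}$ to ${\cong_n}\times E$. Apply \ref{th_hide} to $f_2$, obtaining a reduction $h$. Then $f_1\circ h$ reduces $\cong^\tf_{n+1}$ to $\cong_n$, contrary to \ref{th_rank}(1).
\end{proof}

\end{document}
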